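\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}{Construction}[section]
\newtheorem{remark}{Remark}[section]

\def\Grkn{Gr^{\mbox{\tiny TNN}}(k,n)}
\def\DKP{{\mathcal D}_{\rm KP}}
\def\DV{{\mathcal D}_{\rm vac}}
\def\DS{{\mathcal D}_{\rm S}}
\def\Dar{{\mathfrak D}}
\def\Qr{Q^{\rm red}}

\title[Real regular KP divisors from one positive time]{Real regular KP divisors for Le--networks\\ from one positive time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abenda and Grinevich proved that every real regular KP--II multiline soliton comes from a divisor on the reducible $\mathtt M$--curve of its Le--graph, with one point in each finite oval. We give a short proof for all positroid cells. Lagrange interpolation produces a KP time at which the wave function has the same sign on all edges of the network, and at that time the divisor can be read off directly. The statement for other times and the theorem on the vacuum divisor follow, because a real function changes sign an even number of times along an oval. No signature on the graph and no case analysis of its faces is needed.
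\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Real regular solutions of the KP--II equation appear in two classical families. The finite--gap solutions \cite{Kr} correspond to $\mathtt M$--curves with one divisor point in each oval that does not contain the essential singularity \cite{DN}. The multiline solitons correspond to points of the totally non--negative Grassmannians $\Grkn$ \cite{KW2}. Abenda and Grinevich connected the two families, first for the top cell \cite{AG1} and then for every positroid cell \cite{AG2}. From the Le--graph of a $g$--dimensional cell they built a rational degeneration $\Gamma$ of a genus $g$ $\mathtt M$--curve, and for each point of the cell they obtained:
\begin{enumerate}
\item a vacuum wave function on $\Gamma$, whose $g$ poles obey a parity rule on every oval \cite[Theorem 3.1]{AG2};
\item its dressing, a KP wave function with exactly one pole in each finite oval \cite[Theorem 3.2]{AG2}.
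\end{enumerate}
The purpose of this paper is a simpler proof of both statements.

The difficulty is to decide in which ovals the poles lie. In \cite{AG2} the signs of the vacuum wave function at $x\gg0$ are followed through a recursion of transition matrices, and the poles are counted separately for several types of ovals. Two later proofs of (2) treat irreducible cells and allow more general graphs. The proof in \cite{AG3} uses the geometric signatures of \cite{AG4}. The proof in \cite{Ab}, the simplest one known to us, uses Kasteleyn signatures and Speyer's version of Kasteleyn's theorem \cite{Sp}. In both, one needs a system of signs on the edges, its compatibility with the boundary measurement map, and its total around each face. The parametrization of cells by these divisors is studied further in \cite{AG5}. A different degeneration, based on Schottky groups, is given in \cite{IK}.

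\smallskip
\paragraph{\textbf{Outline of the main construction}}
The earlier proofs locate the poles at a time when the values of the wave function on the edges have mixed signs. We choose a time when they do not. Give the value $1$ to every sink of the network, and place one root of a polynomial $q$ just to the right of each pivot phase. The first $n-1$ KP times can then be adjusted so that $q$ is, up to sign, the Sato polynomial, and the values on the edges are proportional to sums of positive path weights (Lemma \ref{lem:key}). At this time a divisor point sits under the starting point of each weighted edge. These edges are in bijection with the finite faces, so (2) holds at this time by inspection. One evaluation of the wave function carries (2) to other times, and (1) is then a corollary of (2). This reverses the order of \cite{AG2}.

The new ingredient is Lemma \ref{lem:key} and its use. The curve, the path sums on the edges and the degree one extension of the wave function to the components are those of \cite{AG2}. The even number of sign changes on an oval is a classical tool, used there too. Higher times were used in \cite{KW1} to relate regularity to total non--negativity, and the sign pattern in Lemma \ref{lem:key} is in the spirit of the sign variation theory of \cite{GK}. From total positivity we use only Postnikov's parametrization of a cell, which already enters the statement of the theorems.

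\smallskip
\paragraph{\textbf{Plan of the paper}}
Section \ref{sec:sol} and Appendix \ref{app} fix the soliton data and the network. Section \ref{sec:main} states the theorems. The positive time is found in Section \ref{sec:vec}, the theorems are proved in Section \ref{sec:proof}, and Section \ref{sec:ex} contains an example.

\smallskip
\paragraph{\textbf{Notations}}
\begin{enumerate}
\item $[n]=\{1,\dots,n\}$, and $\kappa_1<\dots<\kappa_n$ are the real phases;
\item $\vec t=(t_1=x,t_2,t_3,\dots)$ is real, with finitely many non--zero entries;
\item $\theta(\zeta,\vec t)=\sum_l\zeta^lt_l$ and $E_j(\vec t)=e^{\theta(\kappa_j,\vec t)}$;
\item $(F)$ is the divisor of zeros minus poles of a function $F$;
\item ``for almost all $x$'' means: for any fixed $t_2,t_3,\dots$, with finitely many exceptional values of $x$.
\end{enumerate}

\section{KP--II multi--line solitons}\label{sec:sol}

Fix $[A]\in\Grkn$, with $A$ in reduced row echelon form. We index its rows by the pivot set $I\subset[n]$ and put $f_i=\sum_jA_{ij}E_j$, $i\in I$. The soliton solution is $2\partial_x^2\log\tau$, where, by the Cauchy--Binet formula,
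\[
\tau=\mathrm{Wr}_x(f_i:i\in I)=\sum_{|J|=k}\Delta_J(A)\prod_{a<b\in J}(\kappa_b-\kappa_a)\prod_{j\in J}E_j>0 .
\]
For a polynomial $p$ we have $p(\partial_x)f_i=\sum_jA_{ij}\,p(\kappa_j)E_j$. On polynomials of degree less than $k$, this linear map has determinant $\tau\ne0$. Hence there is a unique monic polynomial $Q(\zeta,\vec t)$ of degree $k$, the \emph{Sato polynomial}, such that for $\deg p\le k$
\begin{equation}\label{eq:sato}
\big(p(\kappa_j)E_j(\vec t)\big)_{j\in[n]}\in\ker A\quad\Longleftrightarrow\quad p\in\mathbb C\cdot Q(\cdot,\vec t).
\end{equation}
The Darboux operator $\Dar=Q(\partial_x,\vec t)$ is an ordinary differential operator in $x$ whose kernel is spanned by the $f_i$. The Sato wave function $\Dar e^{\theta}=Qe^{\theta}$ solves the auxiliary linear problems of the KP hierarchy \cite{S}. Its values at the phases form the vector
\[
v(\vec t)=\big(Q(\kappa_j,\vec t)E_j(\vec t)\big)_{j\in[n]}\in\ker A .
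\]
Let $I_0=\{i\in I:f_i=E_i\}$ and $I_1=I\setminus I_0$; for irreducible cells $I_0$ is empty. Then $Q=\Qr\prod_{i\in I_0}(\zeta-\kappa_i)$ for a polynomial $\Qr$. The (reduced) \emph{Sato divisor} $\DS(\vec t)$ is the divisor of zeros of $\Qr(\cdot,\vec t)$, and has degree $|I_1|$.

\begin{lemma}\label{lem:gen}\textbf{Non--vanishing.}
Let $\Phi$ be a non--trivial real combination of the $E_j$, $j\notin I$, and let $\gamma\in\mathbb R$. Then $f_i$, $\Phi$, $\Dar\Phi$ and $\Qr(\gamma,\vec t)$ are non--zero for almost all $x$.
\end{lemma}

\begin{proof}
By Cramer's rule, each of these functions becomes a real exponential sum in $x$ after multiplication by $\tau$. Such a sum has finitely many real zeros unless it vanishes identically, which $f_i$ and $\Phi$ do not. Every non--zero element of $\ker\Dar$ contains a pivot exponential, so $\Dar\Phi\not\equiv0$. If $\gamma$ is not one of the $\kappa_i$, $i\in I_0$, then $e^{\gamma x}\notin\ker\Dar$, so $Q(\gamma,\vec t)\not\equiv0$. If it is one of them, then $\partial_\zeta Q(\gamma,\vec t)\,e^{\gamma x}=\Dar(xe^{\gamma x})\not\equiv0$. In both cases $\Qr(\gamma,\vec t)\not\equiv0$.
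\end{proof}

\section{Algebraic--geometric data for points of $\Grkn$: the main statements}\label{sec:main}

Let $g$ be the dimension of the cell of $[A]$ and let $\mathcal G$ be its bipartite Le--graph, described in Appendix \ref{app}. A trivalent white vertex of $\mathcal G$ will be called a \emph{fork}. There are $g-|I_1|$ forks.

\subsection{The reducible rational curve $\Gamma$}

\begin{construction}\textbf{The curve} \cite{AG2}.
Take a copy $\Gamma_0$ of $\mathbb{CP}^1$, with coordinate $\zeta$ and marked point $P_0=\infty$, for the boundary of the disk. Take a further copy for each internal vertex of $\mathcal G$. For each edge, glue a real point of one component to a real point of the other; the point of $\Gamma_0$ corresponding to $b_j$ is $\kappa_j$. The coordinate $\zeta$ on the other components is normalized as follows.
\begin{enumerate}
\item At a fork, the points $0,1,\infty$ correspond to the edge going left, the edge going down and the incoming edge.
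\item On the component $\Gamma_i$ of the vertex $V_i$, the points $0,1$ correspond to the edge going left and the edge joining $V_i$ to $b_i$. The point $P_i=\infty$ is called the \emph{Darboux point}.
\end{enumerate}
The nodes cut the real circles into arcs, which correspond to the corners and the boundary arcs of the faces. The arcs of one face form a closed loop, called an \emph{oval}. The oval $\Omega_0$ through $P_0$ is \emph{infinite}, and the others are \emph{finite}. Two different ovals meet only at nodes.
\end{construction}

For $i\in I_0$ the component $\Gamma_i$ is attached only at $\kappa_i$. We contract it, put $P_i=\kappa_i$, and delete $V_i$ and its edge from $\mathcal G$. Nothing is lost: the real circle of $\Gamma_i$ lies in the same oval as $\kappa_i$, our divisors avoid $\kappa_i$, and our wave functions extend to $\Gamma_i$ as constants.

\begin{proposition}\label{prop:M}\textbf{$\Gamma$ is a degenerate $\mathtt M$--curve.}
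The curve $\Gamma$ has arithmetic genus $g$ and $g+1$ ovals. It is a limit of smooth $\mathtt M$--curves of genus $g$.
\end{proposition}

\begin{proof}
The dual graph of $\Gamma$ is $\mathcal G$ with its boundary vertices merged into one vertex outside the disk. This is a connected graph on the sphere with $g+1$ faces (Lemma \ref{lem:faces}), which gives the first claim. On each component choose a half--plane whose boundary passes through the nodes in the anticlockwise order of the corresponding edges. At each node take real local coordinates $s,s'$ on the two branches, with positive imaginary part on the chosen halves, and replace $ss'=0$ by $ss'=-\delta$, with $\delta>0$ small. The halves are then joined into a ribbon neighbourhood of the graph, that is, a sphere with $g+1$ holes. The smoothed curve is the double of this surface, so it has genus $g$ and $g+1$ real ovals.
\end{proof}

\subsection{The vacuum divisor and the KP divisor on $\Gamma$}

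Functions on $\Gamma$ are always required to take equal values at glued points. The theorems hold for the \emph{admissible} and \emph{vacuum admissible} times of Definition \ref{def:adm}. A time has both properties for almost all $x$. In particular one may take $\vec t_0=(x_0,0,0,\dots)$ with $x_0$ large, as in \cite{AG2}.

\begin{theorem}\label{thm:vac}\textbf{The vacuum divisor.}
Let $\vec t_0$ be vacuum admissible. There is a unique pair $(\DV,\hat\phi)$ with the following properties.
\begin{enumerate}
\item $\DV$ has degree $g$ and consists of one point, different from $0,1,\infty$, on the component of each fork and on each $\Gamma_i$, $i\in I_1$.
\item For all $\vec t$, the function $\hat\phi(\cdot,\vec t)$ equals $e^{\theta(\zeta,\vec t-\vec t_0)}$ on $\Gamma_0$, is rational on the other components, and satisfies $(\hat\phi)+\DV\ge0$ on $\Gamma\setminus\{P_0\}$.
\item $\hat\phi(P_i,\vec t)=f_i(\vec t)/f_i(\vec t_0)$ for all $i\in I$.
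\end{enumerate}
The divisor $\DV$ is real and $\hat\phi(\cdot,\vec t_0)=1$. Away from $\DV$ and $P_0$, the function $\hat\phi$ is smooth in $\vec t$, solves $\partial_{t_l}\hat\phi=\partial_x^l\hat\phi$, and is real at real points. If an oval contains $\nu$ points of $\DV$ and $\mu$ Darboux points, then
\begin{equation}\label{eq:par}
\nu+\mu\ \text{ is odd for a finite oval},\qquad \nu+\mu+k\ \text{ is even for }\Omega_0 .
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:KP}\textbf{The KP divisor.}
Let $\vec t_0$ be admissible. There is a unique pair $(\DKP,\hat\psi)$ with the following properties.
\begin{enumerate}
\item $\DKP$ has degree $g$ and consists of $\DS(\vec t_0)$ and of one point, different from $0,1,\infty$, on the component of each fork.
\item For all $\vec t$, the function $\hat\psi(\cdot,\vec t)$ equals the normalized Sato wave function $e^{\theta(\zeta,\vec t-\vec t_0)}Q(\zeta,\vec t)/Q(\zeta,\vec t_0)$ on $\Gamma_0$, is rational on the other components, and satisfies $(\hat\psi)+\DKP\ge0$ on $\Gamma\setminus\{P_0\}$.
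\end{enumerate}
The function $\hat\psi$ is real at real points and solves the auxiliary linear problems of the KP hierarchy. Moreover:
\begin{enumerate}
\setcounter{enumi}{2}
\item Each finite oval contains exactly one point of $\DKP$, and $\Omega_0$ contains none.
\item $\DKP$ is non--special. More precisely, for any $\vec t$, let $\chi$ be meromorphic on $\Gamma\setminus\{P_0\}$, with $(\chi)+\DKP\ge0$ and with $e^{-\theta(\zeta,\vec t-\vec t_0)}\chi$ regular at $P_0$. Then $\chi$ is a constant multiple of $\hat\psi(\cdot,\vec t)$.
\item For almost all $x$, the pole divisor of $\hat\psi(\cdot,\vec t)$ is exactly $\DKP$.
\item If $\vec t_0$ is vacuum admissible and $F(P)=(\Dar\hat\phi)(P,\vec t_0)$, then $\hat\psi=\Dar\hat\phi/F$ and
\begin{equation}\label{eq:dress}
\DKP=\DV+kP_0-\sum_{i\in I}P_i+(F).
\end{equation}
\end{enumerate}
\end{theorem}

Item (6) identifies $\hat\psi$ and $\DKP$ with the dressed wave function and divisor of \cite{AG2}. For reducible cells we keep the operator $\Dar$ of order $k$; the fixed roots $\kappa_i=P_i$, $i\in I_0$, cancel in \eqref{eq:dress}.

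\begin{remark}\textbf{Parametrization of the cell.}
By (4), the divisor determines $\hat\psi$, hence $\Dar$, hence $[A]$. So $[A]\mapsto\DKP$ is injective on the open part of the cell where a given $\vec t_0$ is admissible.
\end{remark}

\section{A system of linear forms on the Le--network}\label{sec:vec}

Let $e_j$ be the edge at the boundary vertex $b_j$, when there is one, and put
\[
\varepsilon_j=(-1)^{\#\{i\in I\,:\,i<j\}},\qquad j\in[n].
\]
For an edge $e$ and $u\in\mathbb C^n$ define
\[
z_e(u)=\sum_{j\notin I}\varepsilon_ju_j\sum_{\pi}w(\pi),
\]
where $\pi$ runs over the directed paths that have first edge $e$ and end at $b_j$. Every edge leads to a sink, so $z_e$ is a non--zero form in the $u_j$, $j\notin I$. Since $\mathcal G$ is acyclic, the numbers $z_e(u)$ are the unique solution of
\begin{equation}\label{eq:sys}
\begin{aligned}
z_e&=w_e\sum_{e'\text{ leaving }V}z_{e'}&&\text{if $e$ ends at an internal vertex $V$},\\
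z_{e_j}&=\varepsilon_ju_j&&\text{at the sinks}.
\end{aligned}
\end{equation}
For $i\in I$ and $j>i$, the sign in Postnikov's formula \eqref{eq:pos} equals $-\varepsilon_i\varepsilon_j$. Therefore
\begin{equation}\label{eq:src}
z_{e_i}(u)=\varepsilon_i\big(u_i-(Au)_i\big),\qquad i\in I_1 .
\end{equation}
In particular, if $u\in\ker A$, then $z_{e_j}(u)=\varepsilon_ju_j$ at sources and sinks alike.

\begin{definition}\label{def:adm}\textbf{Edge wave functions and admissible times.}
Put
\[
\Phi_e=z_e(E_1,\dots,E_n),\qquad \Psi_e=\Dar\Phi_e=z_e(v(\vec t)).
\]
A time is \emph{admissible} if all $\Psi_e$ and all $\Qr(\kappa_j,\vec t)$ are non--zero at that time. It is \emph{vacuum admissible} if, in addition, all $\Phi_e$ and all $f_i$ are non--zero.
\end{definition}

By Lemma \ref{lem:gen}, both conditions hold for almost all $x$. At a fork we label the three edges by their coordinates $0,1,\infty$, written as superscripts. The incoming edge has weight $1$, so
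\[
\Phi^\infty=\Phi^0+\Phi^1,\qquad \Psi^\infty=\Psi^0+\Psi^1 .
\]
If the fork is in column $j$, then $E_j$ occurs in $\Phi^1$, through the path going straight down. It does not occur in $\Phi^0$, since the edge going left leads only to sinks $b_l$ with $l>j$.

\begin{lemma}\label{lem:key}\textbf{The positive time.}
Choose any $\rho_i\in(\kappa_i,\kappa_{i+1})$, $i\in I_1$. There is an admissible time $\vec t_*$ at which the Sato divisor consists of the points $\rho_i$ and all the $\Psi_e(\vec t_*)$ have the same sign.
\end{lemma}

\begin{proof}
Let $h\in\ker A$ be the vector with $h_j=\varepsilon_j$ for all $j\notin I$. Then $z_e(h)$ is a sum of path weights, so it is positive. Thus $\varepsilon_ih_i=z_{e_i}(h)>0$ for $i\in I_1$, while $h_i=0$ for $i\in I_0$.

Put $\rho_i=\kappa_i$ for $i\in I_0$, and let $q(\zeta)=\prod_{i\in I}(\rho_i-\zeta)$. The factor $\rho_i-\kappa_j$ is negative exactly when $i<j$, and zero exactly when $i=j\in I_0$. So $q(\kappa_j)$ and $h_j$ have the same sign or both vanish, and we may write $h_j=q(\kappa_j)e^{c_j}$ with $c_j\in\mathbb R$.

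Take a real polynomial $c+t_1\zeta+\dots+t_{n-1}\zeta^{n-1}$ with value $c_j$ at each $\kappa_j$, and put $\vec t_*=(t_1,\dots,t_{n-1},0,\dots)$. Then
\[
\big(q(\kappa_j)E_j(\vec t_*)\big)_{j\in[n]}=e^{-c}h\in\ker A .
\]
By \eqref{eq:sato}, $Q(\cdot,\vec t_*)=(-1)^kq$. Hence $\Psi_e(\vec t_*)=(-1)^ke^{-c}z_e(h)$ for all $e$.
\end{proof}

\section{Proof of Theorems \ref{thm:vac} and \ref{thm:KP}}\label{sec:proof}

We use two elementary facts. First, if a rational function $\chi$ has at most a simple pole at $\gamma\notin\{0,1,\infty\}$ and no other pole, then $(\zeta-\gamma)\chi$ has degree at most one, so
\begin{equation}\label{eq:three}
\chi(\infty)=\gamma\,\chi(0)+(1-\gamma)\,\chi(1).
\end{equation}
Second, let a function be real and meromorphic along an oval, and finite and non--zero at its nodes. It changes sign exactly at the zeros and poles of odd order, so \emph{its divisor has even degree on that oval}.

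\subsection{The KP wave function and its divisor}

For admissible $\vec t$, let $\mathcal D(\vec t)$ consist of $\DS(\vec t)$ and, on the component of each fork, of the point
\[
\gamma(\vec t)=\frac{\Psi^0(\vec t)}{\Psi^0(\vec t)+\Psi^1(\vec t)} .
\]
This divisor has degree $g$ and avoids the nodes. Put $\DKP=\mathcal D(\vec t_0)$. Define $\hat\psi$ on $\Gamma_0$ as prescribed, and on the component of a fork by
\begin{equation}\label{eq:psi}
\hat\psi(\zeta,\vec t)=\frac{\Psi^\infty(\vec t)\,\zeta-\Psi^0(\vec t)}{\Psi^\infty(\vec t_0)\,\zeta-\Psi^0(\vec t_0)} .
\end{equation}
Any other internal vertex has a single outgoing edge, so by \eqref{eq:sys} the ratio $\Psi_e(\vec t)/\Psi_e(\vec t_0)$ is the same for all its edges. We let $\hat\psi$ be this constant on its component.

Now $\hat\psi$ equals $\Psi_e(\vec t)/\Psi_e(\vec t_0)$ on both branches of the node $e$. On $\Gamma_0$ this holds because $\Psi_{e_j}=\varepsilon_jv_j$. Thus (1) and (2) of Theorem \ref{thm:KP} are satisfied, and $\hat\psi$ is real at real points. At a point outside $\Gamma_0$ it is a combination of the $v_j(\vec t)$ with constant coefficients, so it solves the same linear problems as the Sato wave function.

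\begin{proof}[Proof of (3)]
At the time $\vec t_*$ of Lemma \ref{lem:key}, every $\gamma(\vec t_*)$ lies in $(0,1)$. This arc is the corner between the two outgoing edges of the fork, so it belongs to the face below the weighted edge leaving the fork. The point $\rho_i$ lies on the boundary arc from $b_i$ to $b_{i+1}$, which belongs to the face below the weighted edge leaving $V_i$. Each weighted edge occurs here exactly once. By Lemma \ref{lem:faces}, $\mathcal D(\vec t_*)$ has exactly one point in each finite oval.

The function $\hat\psi(\cdot,\vec t_*)$ has divisor $\mathcal D(\vec t_*)-\DKP$ on $\Gamma\setminus\{P_0\}$, and this divisor has even degree on each finite oval. So each of the $g$ finite ovals contains a point of $\DKP$. Since $\deg\DKP=g$, there are no further points.
\end{proof}

\begin{proof}[Proof of (4)]
On $\Gamma_0$ we have $\chi=e^{\theta(\zeta,\vec t-\vec t_0)}p(\zeta)/Q(\zeta,\vec t_0)$, where $\deg p\le k$ and $p(\kappa_i)=0$ for $i\in I_0$. Put $u_j=p(\kappa_j)E_j(\vec t)$ and $y_e=\chi(e)\Psi_e(\vec t_0)$. Then $y_{e_j}=\varepsilon_ju_j$ on all boundary edges. The $y_e$ satisfy \eqref{eq:sys}: at forks by \eqref{eq:three}, and at the other vertices because $\chi$ is constant on their components. Hence $y_e=z_e(u)$. By \eqref{eq:src}, $(Au)_i=0$ for $i\in I_1$, and $(Au)_i=u_i=0$ for $i\in I_0$. By \eqref{eq:sato}, $p=c\,Q(\cdot,\vec t)$ for a constant $c$. So $\chi=c\,\hat\psi$ on $\Gamma_0$ and at all nodes, and therefore everywhere. For $\vec t=\vec t_0$ this gives $h^0(\Gamma,\DKP)=1$.
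\end{proof}

\begin{proof}[Proof of (5)]
The Sato poles are real and simple by (3), and such a pole $\gamma$ cancels only if $\Qr(\gamma,\vec t)=0$. The pole $\gamma$ of \eqref{eq:psi} cancels only if $\Dar\big(\gamma\Phi^1-(1-\gamma)\Phi^0\big)$ vanishes at $\vec t$. The combination in brackets is non--trivial, because it contains the exponential of the column of the fork. Lemma \ref{lem:gen} applies in both cases.
\end{proof}

\subsection{The vacuum wave function and its divisor}

Let $\vec t_0$ be vacuum admissible. On $\Gamma_i$, $i\in I_1$, put
\[
(\Phi^0,\Phi^1,\Phi^\infty)=(f_i-E_i,\ E_i,\ f_i).
\]
By \eqref{eq:src} and \eqref{eq:sys}, $\Phi^0=-\varepsilon_i\Phi_e$, where $e$ is the edge leaving $V_i$. On each $\Gamma_i$, $i\in I_1$, and on the component of each fork define
\[
\hat\phi(\zeta,\vec t)=\frac{\Phi^\infty(\vec t)\,\zeta-\Phi^0(\vec t)}{\Phi^\infty(\vec t_0)\,\zeta-\Phi^0(\vec t_0)},
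\]
and let $\DV$ consist of the $g$ zeros of the denominators. They are real and different from $0,1,\infty$. Define $\hat\phi$ on $\Gamma_0$ as prescribed, and on the remaining components as the constant $\Phi_e(\vec t)/\Phi_e(\vec t_0)$.

The values on the two branches of each node agree: they are $E_j(\vec t)/E_j(\vec t_0)$ at a boundary edge $e_j$, and $\Phi_e(\vec t)/\Phi_e(\vec t_0)$ at any other edge $e$. Properties (1)--(3) of Theorem \ref{thm:vac}, the normalization and reality can be read from these formulas. So can smoothness and the heat equations, since $\hat\phi(P,\cdot)$ is a combination of exponentials $e^{\theta(\zeta,\vec t)}$ with constant coefficients.

\begin{proof}[Proof of \eqref{eq:par} and of Theorem \ref{thm:KP}(6)]
Apply $\Dar$ to the formulas for $\hat\phi$. On $\Gamma_0$ we get $F=Q(\zeta,\vec t_0)$, which has a pole of order $k$ at $P_0$ and vanishes on $\DS(\vec t_0)$ and at the $P_i$, $i\in I_0$. At a fork the numerator becomes that of \eqref{eq:psi}. On $\Gamma_i$ the numerator becomes $v_i(\vec t)$, because $\Dar f_i=0$, so $F$ has a simple zero at $P_i=\infty$. On the remaining components $F$ is a non--zero constant. It follows that $\Dar\hat\phi/F=\hat\psi$ and
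\[
(F)=\DKP+\sum_{i\in I}P_i-\DV-kP_0 ,
\]
which is \eqref{eq:dress}. The function $F$ is real, and it is finite and non--zero at the nodes. So $(F)$ has even degree on every oval. Together with Theorem \ref{thm:KP}(3), this is \eqref{eq:par}.
\end{proof}

\subsection{Uniqueness}

Let $(\mathcal D',\chi)$ be any pair satisfying (1)--(3) of Theorem \ref{thm:vac}. On a component that carries a point $\gamma'$ of $\mathcal D'$, the function $\chi$ satisfies \eqref{eq:three} with $\gamma=\gamma'$. On the other components different from $\Gamma_0$ it is constant. Following the edges to the sinks, we see that the value $\chi(0)$ on a component in column $j$ is a combination, with constant coefficients, of the $E_l$ with $l>j$, $l\notin I$. For $\Gamma_i$ this holds with $j=i$.

Visit the components that carry a divisor point row by row from the bottom, and from right to left in each row. By induction, $\chi$ agrees with $\hat\phi$ at two points of the current component:
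\begin{enumerate}
\item at $\infty$, by the condition at $P_i$ or by the preceding step;
\item at $1$, where the value comes from $\Gamma_0$ or from a lower row.
\end{enumerate}
The exponential $E_j$ occurs in $\hat\phi(1)$, but not in $\hat\phi(0)$ or $\chi(0)$. Comparing its coefficients in \eqref{eq:three} shows that $\gamma'$ is the point of $\DV$ on this component. Since $\gamma'\neq0$, \eqref{eq:three} then gives $\chi(0)=\hat\phi(0)$. Hence $(\mathcal D',\chi)=(\DV,\hat\phi)$.

The same induction proves uniqueness in Theorem \ref{thm:KP}. Each row now starts from the value at $\kappa_i$, and the $E_l$, $l\notin I$, are replaced by the $\Dar E_l$, which are linearly independent by Lemma \ref{lem:gen}. Both theorems are proved. \qed

\section{The positive time for soliton data in $Gr^{\mbox{\tiny TP}}(2,4)$}\label{sec:ex}

Here $I=\{1,2\}$, $(\varepsilon_j)=(1,-1,1,1)$ and
\[
A=\begin{pmatrix}1&0&-w_{13}&-w_{13}(w_{14}+w_{24})\\0&1&w_{23}&w_{23}w_{24}\end{pmatrix}.
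\]
The vector of Lemma \ref{lem:key} is
\[
h=\big(w_{13}(1+w_{14}+w_{24}),\ -w_{23}(1+w_{24}),\ 1,\ 1\big).
\]
For $\kappa_1<\rho_1<\kappa_2<\rho_2<\kappa_3$, the time $\vec t_*=(t_1,t_2,t_3)$ is given by the cubic that interpolates the four numbers $\log\big(h_j/q(\kappa_j)\big)$. The divisor at this time consists of $\rho_1,\rho_2\in\Gamma_0$ and of the points
\[
\frac{w_{14}}{1+w_{14}+w_{24}},\qquad \frac{w_{24}}{1+w_{24}}
\]
on the components of the forks $V_{13}$ and $V_{23}$. These four points lie in the ovals below the edges of weights $w_{13},w_{23},w_{14},w_{24}$, respectively. The last two agree with the explicit formulas of \cite[Section 6]{AG2}, evaluated at $\vec t_*$.

\appendix
\section{The totally non--negative Grassmannian}\label{app}

The space $\Grkn$ consists of the points represented by real $k\times n$ matrices of rank $k$ with non--negative maximal minors. A positroid cell is a non--empty subset obtained by prescribing which minors vanish.

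A $k$--subset $I\subset[n]$ defines a lattice path of $n$ steps, going from north--east to south--west. Its $j$--th step goes down if $j\in I$ and left otherwise, and has midpoint $b_j$. The path is the border of a Young diagram with boxes $(i,j)$, where $i\in I$, $j\notin I$ and $i<j$. A \emph{Le--diagram} is a set of filled boxes such that no empty box has both a filled box above it in its column and a filled box to its left in its row.

Join the centre of each filled box $(i,j)$ to $b_i$ by a horizontal segment and to $b_j$ by a vertical one. By the Le--condition, horizontal and vertical segments meet only at centres of filled boxes. Direct all edges left or down. The horizontal edge entering the centre of $(i,j)$ is called \emph{weighted} and carries a weight $w_{ij}>0$. All other edges have weight $1$, and $w(\pi)$ is the product of the weights along a path $\pi$. An arc from $b_n$ to $b_1$ passing to the north--west closes the border path to a disk. The face along this arc is \emph{infinite}, and the other faces are \emph{finite}.

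\begin{theorem}\textbf{Postnikov's parametrization} \cite[Sections 4 and 6]{Pos}.
Positroid cells are in bijection with Le--diagrams, and the dimension $g$ of a cell is the number of filled boxes. Each point of the cell corresponds to a unique choice of positive weights. Its reduced row echelon matrix has pivot set $I$ and entries
\begin{equation}\label{eq:pos}
A_{ij}=(-1)^{\#\{i'\in I\,:\,i<i'<j\}}\sum_{\pi:\,b_i\to b_j}w(\pi),\qquad i\in I,\ j\notin I .
\end{equation}
\end{theorem}

In particular, $I_0$ is the set of rows without filled boxes.

The bipartite graph $\mathcal G$ of \cite{AG2} is obtained as follows. Split the centre of each filled box into a black vertex $V'_{ij}$, which receives the incoming edges, and a white vertex $V_{ij}$, which emits the outgoing ones. Join them by an edge $V'_{ij}\to V_{ij}$ of weight $1$. Next to each source $b_i$ insert a white vertex $V_i$, with an edge $b_i\to V_i$ of weight $1$. These operations change neither the path sums nor the faces. The forks are the $V_{ij}$ that are not leftmost in their row. Each fork and each $V_i$, $i\in I_1$, emits exactly one weighted edge, and all weighted edges arise in this way.

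\begin{lemma}\label{lem:faces}\textbf{Faces and weighted edges.}
The map sending a weighted edge to the face directly below it is a bijection onto the set of finite faces.
\end{lemma}

\begin{proof}
Consider the graph before the splitting, together with the border path from $b_1$ to $b_n$. It is connected, with $n+g$ vertices and $n-1+2g$ edges. So it has $g$ bounded faces, and these are the finite faces. A highest horizontal side of a bounded face is not on the border path, because the region below that path is unbounded. It therefore lies on a weighted edge. Thus all $g$ finite faces are images of the $g$ weighted edges, and the map is a bijection.
\end{proof}

\end{document}
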